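\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\A}{{\cal A}}
\newcommand{\e}{{\rm e}}

\begin{document}

\title{Flat spectrum and the epoch before the hot stage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Primordial gravity waves with a nearly flat spectrum are widely regarded
as a signature of inflation. This view rests on examples and on freeze-out
estimates. We turn it into a theorem for tensor modes of vacuum origin.
We assume that the spectrum is close to a power law in a finite band of
momenta and departs from it at most polynomially at higher momenta, and we
derive explicit two-sided bounds on $\int d\eta/a^2$ at the pre-hot
epoch. No slow roll, energy condition or ansatz for the scale factor is
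used. If the Universe was expanding at the relevant time, a flat spectrum
forces the scale factor to be close to the de~Sitter one, whatever the
spectrum is at longer wavelengths. If contraction is allowed, and the long
wave spectrum is not strongly suppressed, the only other possibilities are
matter dominated contraction and a crossover between the two. We also show
that in an expanding Universe obeying the null energy condition no
superhorizon tensor mode exceeds its de~Sitter amplitude at the largest
Hubble rate. The two-sided bounds apply to scalar perturbations of
single-field models as well.
\end{abstract}

\tableofcontents

\section{Introduction}

The CMB data tell us that cosmological perturbations existed before the
hot stage. They do not yet tell us what the earlier epoch was: inflation,
bounce and Genesis are all under discussion. The
lectures~\cite{Rubakov} review this situation and single out tensor modes
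as the decisive test, on the grounds that alternatives to inflation do not
seem able to give them a nearly flat spectrum. No proof is offered there,
and there is a known exception. Matter dominated contraction yields the
same flat spectrum as de~Sitter expansion~\cite{Wands,Finelli}. One would
like to know whether there are other exceptions, in particular among
backgrounds with a rapidly varying equation of state.

This question has been approached in two ways. The general arguments of
Refs.~\cite{KM,GKM} start from an effective potential $2/\eta^2$ in the
mode equation. This form is sufficient for a flat spectrum; its necessity
is taken for granted. Ref.~\cite{GK} uses WKB and freeze-out estimates to
argue that observable tensor modes in an expanding Universe require
acceleration or super-Planckian densities. The second way is inverse
scattering~\cite{Habib,MZK,MH}. Here the background is reconstructed from
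the spectrum, asymptotically, numerically or in the Born approximation.
The formal input is the exact spectrum at all momenta, whereas
observations give an approximate spectrum in a finite band. To our
knowledge, no bound on the background has been proved from input of the
latter kind. The issue is not academic: continuous families of different
backgrounds with identical graviton occupation numbers have recently been
constructed~\cite{AS}; see also Ref.~\cite{SF}.

In this paper we prove such bounds. Let $\tau$ be conformal time counted
backwards from the end of the pre-hot epoch, and
\be
I(\tau)=\int_0^\tau \frac{d\tau'}{a^2(\tau')}\;,\qquad
I_\infty=I(\infty)\le\infty\;.
\label{I}
\ee
Suppose that for $k_1\le k\le k_2$ the tensor spectrum equals the
de~Sitter spectrum with Hubble rate $H_*$ to within a factor
$\e^{\pm\delta}$. Our main result, eq.~\eqref{main}, implies that
\be
\frac1{I(\tau)}-\frac1{I_\infty}=\frac{3}{H_*^2\tau^3}
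\left[1+O(\delta)+O\!\left(\frac1{k_2\tau}\right)+O(k_1^3\tau^3)\right],
\label{intro}
\ee
under weak conditions on the spectrum outside the band. All errors are
explicit, and tilted spectra are covered too. The single undetermined
number $I_\infty$ interpolates between inflation and matter dominated
contraction, so there is no third option. For an expanding Universe we
remove both $I_\infty$ and the condition on $k<k_1$.

The tool we use is classical. The left hand side of \eqref{intro} is a
continuum Christoffel function, familiar from the theory of Krein strings
and de~Branges spaces~\cite{DM,Remling,Eichinger}. Asymptotic relations
between power-law spectral measures and power-law strings go back to
Kasahara~\cite{Kasahara}, and localization by rapidly decreasing
multipliers is standard in the study of Christoffel functions~\cite{MNT}.
What we add are the finite-band inequalities for the cosmological problem
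and their consequences, Sections~\ref{sec:band}--\ref{sec:scalar}.

\section{Tensor modes in an arbitrary background}

\subsection{Assumptions}
\label{sec:assume}

We consider a spatially flat Universe and set $c=\hbar=1$,
$G=M_{Pl}^{-2}$. Let $\eta_e$ be the conformal time at which the spectrum
is evaluated, say, the end of the pre-hot epoch. Subscript $e$ refers to
this time, $\tau=\eta_e-\eta$, and prime denotes $d/d\tau$. It is
convenient to work with $b=1/a$. Then
\[
b'=H\;,\qquad U\equiv\frac{b''}{b}=-a^2\dot H\;.
\]
Thus, the Universe expands when $b'\ge0$. The null energy condition (NEC)
in General Relativity reads $b''\ge0$.

The following is assumed throughout.
\begin{itemize}
\item The scale factor is positive and twice continuously differentiable
for $0\le\tau<\infty$.
\item The far past is adiabatic: $\int_0^\infty|U|\,d\tau<\infty$, and
$aH\to0$ as $\tau\to\infty$. This is true for any power-law asymptotics
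$a\propto\tau^{q}$, and hence for the usual inflationary, contracting and
Genesis beginnings.
\item Tensor modes obey the linear source-free equation of General
Relativity and start in vacuum.
\end{itemize}
At finite $\tau$ the evolution is arbitrary. It may include any number of
bounces and NEC-violating stages.

\subsection{Power spectrum}

The mode equation is $(a^2h')'+k^2a^2h=0$. We pass to the dual variable
$y=ah'/k$, cf.\ Ref.~\cite{BGV}. It satisfies
\be
-y''+Uy=k^2y\;,\qquad kh=b'y-by'\;.
\label{y}
\ee
The vacuum mode is the solution with $y\to i\e^{ik\tau}$ as
$\tau\to\infty$, so that $ah\to\e^{ik\tau}$. With this normalization the
tensor power spectrum at $\eta_e$ is
\be
{\cal P}_T(k)=\frac{16}{\pi}\,\frac{\A^2(k)}{M_{Pl}^2}\;,\qquad
\A(k)\equiv k\,|h(0)|\;.
\label{PT}
\ee
For modes that are superhorizon and frozen at $\eta_e$, this is the
primordial spectrum. Being an equal-time correlator of the field, it
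depends on the phase of the Bogoliubov coefficient. The occupation numbers
considered in Ref.~\cite{AS} do not.

Let $\varphi(\tau,k)$ be the solution to the first of eqs.~\eqref{y} with
\[
\varphi(0,k)=b(0)\;,\qquad \varphi'(0,k)=b'(0)\;.
\]
In particular, $\varphi(\tau,0)=b(\tau)$. By \eqref{y}, $kh(0)$ equals the
constant Wronskian $\varphi'y-\varphi y'$. Evaluating it at infinity we
get
\be
\A^2(k)=\lim_{\tau\to\infty}\left(\varphi'^2+k^2\varphi^2\right).
\label{A}
\ee
As an example, in de~Sitter space $U=0$ and $\A^2=H^2+k^2/a_e^2$, which is
the standard result. We will also use the ratio $g=\varphi/b$, which obeys
\be
(b^2g')'=-k^2b^2g\;,\qquad g(0)=1\;,\quad g'(0)=0\;.
\label{g}
\ee

\subsection{Spectrum as a measure}

We need two facts from Sturm--Liouville theory. For real
$\psi\in L^2(0,\tau)$ define
\be
f(k)=\int_0^\tau\psi(t)\,\varphi(t,k)\,dt\;.
\label{f}
\ee

The first fact is the Parseval identity for an integrable
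potential~\cite{Titchmarsh}. The spectrum of $-d^2/d\tau^2+U$, with the
boundary condition obeyed by $\varphi$, is absolutely continuous at
$k^2>0$, and the spectral measure there is
\be
d\sigma=\frac2\pi\,\frac{k^2\,dk}{\A^2(k)}\;,
\label{sigma}
\ee
with $\A$ given by \eqref{A}. The rest of the spectrum consists of
eigenvalues $k^2\le0$, each of weight $1/\int_0^\infty\varphi^2d\tau$.

In our case there are no negative eigenvalues. Indeed, for $k^2<0$
eq.~\eqref{g} gives $(b^2gg')'=b^2(g'^2-k^2g^2)>0$. On the other hand,
$b^2gg'=\varphi\varphi'-aH\varphi^2$ vanishes at $\tau=0$ and, for an
eigenfunction, at infinity. This is a contradiction. At $k=0$ we have
$\varphi=b$, so the weight is $1/I_\infty$; it vanishes if
$I_\infty=\infty$. Therefore
\be
\int_0^\tau\psi^2dt=\int_0^\infty f^2\,d\sigma+\frac{f^2(0)}{I_\infty}\;.
\label{parseval}
\ee

The second fact is the existence of the transformation
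operator~\cite{Marchenko}:
\[
\varphi(\tau,k)=b(0)\left[\cos k\tau+\int_0^\tau K(\tau,t)\cos kt\,dt\right],
\]
where $K$ is continuous and independent of $k$. A Volterra operator of
this form is invertible on $L^2(0,\tau)$. So, as $\psi$ runs over
$L^2(0,\tau)$, the functions \eqref{f} run over all cosine transforms of
real functions in $L^2(0,\tau)$. By the Paley--Wiener theorem, these are
the even entire functions of exponential type at most $\tau$ that are real
and square integrable on the real axis. We call this space $B_\tau$. It
{\it does not depend on the background}.

\section{From the spectrum to the scale factor}

\subsection{Variational formula}

Since $f(0)=\int_0^\tau\psi b\,dt$, the Cauchy--Schwarz inequality gives
$f^2(0)\le I(\tau)\int_0^\tau\psi^2dt$, with equality for $\psi\propto b$.
Combining this with \eqref{parseval}, we find
\be
D(\tau)\equiv\frac1{I(\tau)}-\frac1{I_\infty}
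=\min\left\{\int_0^\infty f^2\,d\sigma\;:\;f\in B_\tau\,,\;f(0)=1\right\}.
\label{var}
\ee
The right hand side involves only the power spectrum, and it is monotonic:
more power at all momenta means smaller $D$ at all times. This makes
\eqref{var} suitable for dealing with incomplete data.

\subsection{Power-law spectrum}

Our reference spectrum is
\[
\A_0^2(k)=H_*^2\left(\frac k{k_*}\right)^{n},\qquad n\le2\;,\qquad
\nu\equiv\frac{3-n}2\;.
\]
Its measure \eqref{sigma} is
$d\sigma_0=(2/\pi)k_*^nH_*^{-2}k^{2\nu-1}dk$.

We use the Paley--Wiener theorem for the Hankel
transform~\cite{Griffith}. Let $\nu\ge1/2$ and
$j(x)=\Gamma(\nu)(2/x)^{\nu-1}J_{\nu-1}(x)$, so that $j(0)=1$ and
$|j(x)|\le1$ for real $x$. The even entire functions $F$ of type at most
$T$ with $\int_0^\infty |F|^2k^{2\nu-1}dk<\infty$ are exactly those of the
form
\[
F(k)=\int_0^T\chi(t)\,j(kt)\,t^{2\nu-1}dt
\]
with $\chi$ square integrable with weight $t^{2\nu-1}$, and
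\[
\int_0^\infty |F|^2k^{2\nu-1}dk
=4^{\nu-1}\Gamma^2(\nu)\int_0^T|\chi|^2t^{2\nu-1}dt\;.
\]
For $n=0$ this is a statement about the ordinary sine transform.

Applying the Cauchy--Schwarz inequality to real $F$, we obtain for all
real $k$
\be
F^2(k)\le I_0(T)\int_0^\infty F^2d\sigma_0\;,\qquad
I_0(T)\equiv\frac{\pi H_*^2\,T^{2\nu}}{4^\nu\,\nu\,\Gamma^2(\nu)\,k_*^n}\;.
\label{point}
\ee
The choice $\chi=2\nu/T^{2\nu}$ gives a function $F_T$ with
\be
F_T(0)=1\;,\qquad |F_T(k)|\le1\;,\qquad
\int_0^\infty F_T^2\,d\sigma_0=\frac1{I_0(T)}\;.
\label{FT}
\ee
For the flat spectrum, $I_0(T)=H_*^2T^3/3$.

\subsection{Finite band of momenta}
\label{sec:band}

Let us now specify what is known about the actual spectrum. We assume that
for some $\delta\ge0$, $0\le k_1<k_2$ and positive integer $p$,
\be
\left|\ln\frac{\A^2(k)}{\A_0^2(k)}\right|\le
\begin{cases}
\delta\;, & k_1\le k\le k_2\;,\\[2pt]
\delta+2p\ln(k/k_2)\;, & k>k_2\;.
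\end{cases}
\label{band}
\ee
The first line is what an observation would establish. The second line
allows the spectrum to rise or fall relative to the power law as fast as
$k^{\pm2p}$. The unknown short waves will limit our time resolution to
\[
\tau_0=p/k_2\;.
\]
The long waves will enter through the numbers
\[
J=\int_0^{k_1}d\sigma\;,\qquad J_0=\int_0^{k_1}d\sigma_0\;.
\]
The ratio $J/J_0$ is the average of $\A_0^2/\A^2$ over $k<k_1$ with weight
$d\sigma_0$. It is large only if the long wave spectrum is strongly
suppressed. A direct calculation gives
\be
J_0\,I_0(T)=\frac{(k_1T/2)^{2\nu}}{\Gamma^2(\nu+1)}\;,
\label{J0}
\ee
which equals $2(k_1T)^3/(9\pi)$ for $n=0$.

We introduce the multiplier
\[
M(k)=\left[\frac{\sin(k/k_2)}{k/k_2}\right]^p .
\]
It is even and entire of type $\tau_0$, with $M(0)=1$ and
$|M(k)|\le\min\{1,(k_2/k)^p\}$ for $k>0$. Hence \eqref{band} implies
\be
M^2d\sigma\le\e^\delta d\sigma_0\;,\qquad
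M^2d\sigma_0\le\e^\delta d\sigma\qquad\text{for }k\ge k_1\;.
\label{M}
\ee

To bound $D(\tau)$ from above, we take $\tau>\tau_0$ and insert
$f=MF_{\tau-\tau_0}$ into \eqref{var}. This function belongs to $B_\tau$;
it is square integrable because $2\nu-1\ge0$. Since $|f|\le1$, the region
$k<k_1$ contributes at most $J$. By \eqref{M} and \eqref{FT}, the region
$k\ge k_1$ contributes at most $\e^\delta/I_0(\tau-\tau_0)$.

To bound $D(\tau)$ from below, we take the minimizer $f$ of \eqref{var}
and set $F=Mf$, $T=\tau+\tau_0$. By \eqref{M},
\[
\int_{k_1}^\infty F^2d\sigma_0\le\e^\delta D(\tau)\;.
\]
So $N=\int_0^\infty F^2d\sigma_0$ is finite, and \eqref{point} applies to
$F$. At $k=0$ it gives $N\ge1/I_0(T)$. Integrated over $k<k_1$, it gives
$\int_0^{k_1}F^2d\sigma_0\le J_0I_0(T)N$. If $J_0I_0(T)\le1$, it follows
that
\[
\e^\delta D(\tau)\ge\left[1-J_0I_0(T)\right]N\ge\frac1{I_0(T)}-J_0\;.
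\]
If $J_0I_0(T)>1$, the last expression is negative, and the bound holds
because $D\ge0$. We have arrived at our main result.

\medskip\noindent
{\bf Result 1.} {\it For any background of Section~\ref{sec:assume} whose
spectrum obeys \eqref{band}, and for all $\tau>\tau_0$,}
\be
\boxed{\;
\e^{-\delta}\left[\frac1{I_0(\tau+\tau_0)}-J_0\right]
\le\frac1{I(\tau)}-\frac1{I_\infty}
\le\frac{\e^{\delta}}{I_0(\tau-\tau_0)}+J\;}
\label{main}
\ee

\medskip
For $n=0$, fixed $p$ and bounded $J/J_0$ this is eq.~\eqref{intro}. To see
the size of the errors, take $n=0$, $\delta=0.1$, $p=2$, $k_2/k_1=100$ and
$J\le\e^\delta J_0$. Then at $\tau=1/(2k_1)$ the product $D I_0$ lies
between $0.79$ and $1.26$.

The factor $\e^\delta$ cannot be reduced. De~Sitter space with Hubble rate
$H$ and sufficiently large $a_e$ satisfies \eqref{band} with $n=0$, $p=1$,
$k_1=0$ and $H_*^2=\e^\delta H^2$. In this background
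$DI_0\to\e^\delta$ as $\tau\to\infty$.

\subsection{The two branches}
\label{sec:two}

Let us see what \eqref{main} says about the scale factor. Given
$I_\infty$, we define
\be
I_W=\left(\frac1{I_0}+\frac1{I_\infty}\right)^{-1},\qquad
a_W=(I_W')^{-1/2}=\frac{1+I_0/I_\infty}{\sqrt{I_0'}}\;.
\label{aW}
\ee
Suppose that \eqref{main} confines $DI_0$ to the interval
$[\e^{-\Delta},\e^\Delta]$. We have $I=1/(D+c)$ and, for $c>0$,
$I_\infty-I=1/[c(1+c/D)]$, where $c=1/I_\infty$. The same relations hold
for $I_W$ with $D$ replaced by $1/I_0$. Therefore
\be
\left|\ln\frac{I}{I_W}\right|\le\Delta\;,\qquad
\left|\ln\frac{I_\infty-I}{I_\infty-I_W}\right|\le\Delta\;,
\label{both}
\ee
where the second inequality refers to finite $I_\infty$.

For the flat spectrum,
\[
a_W(\tau)=\frac1{H_*\tau}+\frac{H_*\tau^2}{3I_\infty}\;.
\]
This is the family found by Wands~\cite{Wands}. The first term, de~Sitter
expansion, dominates for $\tau^3\ll3I_\infty/H_*^2$. The second term,
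matter dominated contraction, dominates in the opposite case. The two
inequalities in \eqref{both} are informative in these two regimes,
respectively.

Wands showed that these backgrounds have a flat spectrum.
Equation~\eqref{both} is the converse, and it is stable under errors.
{\it If the spectrum is nearly flat in a wide band, and $p$ and $J/J_0$ are
moderate, the background is close to a member of this family, in the sense
of \eqref{both}, for $\tau_0\ll\tau\ll1/k_1$.} A slowly expanding Genesis
stage has $I\propto\tau$, and ekpyrotic contraction has $I$ growing slower
than $\tau$. Neither can occupy this range of $\tau$, and adding features
that leave this growth of $I$ intact does not help.

\section{Expanding Universe}

\subsection{Long waves are irrelevant}
\label{sec:long}

The number $J$ involves wavelengths that may exceed the present horizon.
We now show that for expansion it is bounded by the data in the band.

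Let $k_1>0$, $\tau_1=1/(4k_1)>\tau_0$, and let $H\ge0$ for
$0\le\tau\le2\tau_1$. The earlier evolution remains arbitrary. On this
interval $b$ is non-decreasing, and eq.~\eqref{g} gives Sonin's inequality
\be
\left(g^2+\frac{g'^2}{k^2}\right)'=-\frac{4b'}{b}\,\frac{g'^2}{k^2}\le0\;,
\qquad\text{so that}\quad|g|\le1\;.
\label{sonin}
\ee
Integrating \eqref{g} once we get
$|g'|\le k^2b^{-2}\int_0^\tau b^2dt\le k^2\tau$. Hence
$g\ge1-k^2\tau^2/2\ge7/8$ for $k\le k_1$ and $\tau\le2\tau_1$.

We take $\psi=b/I(2\tau_1)$ on the interval $(0,2\tau_1)$. Its transform
\eqref{f} is an average of $g$ with weight $b^2$, so $f(0)=1$ and
$f\ge7/8$ for $k\le k_1$. With the notation $Q=J+1/I_\infty$, the Parseval
identity \eqref{parseval} yields
\[
\frac{49}{64}\,Q\le\frac1{I(2\tau_1)}\le\frac1{2I(\tau_1)}
\le\frac12\left[\frac{\e^\delta}{I_0(\tau_1-\tau_0)}+Q\right].
\]
The second step uses monotonicity of $b$, and the third one is
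\eqref{main}. The first step shows that $Q$ is finite. Solving for $Q$, we
find
\be
Q\le\frac{32}{17}\,\frac{\e^\delta}{I_0(\tau_1-\tau_0)}
<\frac{2\e^\delta}{I_0(\tau_1-\tau_0)}\;.
\label{Q}
\ee

Now let $\tau_0<\tau\le\tau_1$, $u=\tau_0/\tau$ and
$z=(4k_1\tau)^{2\nu}\le1$. Since $\tau_1-\tau_0\ge\tau_1(1-u)$,
eqs.~\eqref{main} and \eqref{Q} give
\[
\frac{I_0(\tau)}{I(\tau)}\le\frac{\e^\delta(1+2z)}{(1-u)^{2\nu}}\;.
\]
For the opposite bound we note that $1/I\ge D$. By \eqref{J0},
$J_0I_0(\tau+\tau_0)\le J_0I_0(2\tau)\le z/\pi$ for $\nu\ge1/2$. Thus
\[
\frac{I_0(\tau)}{I(\tau)}\ge\frac{\e^{-\delta}(1-z/\pi)}{(1+u)^{2\nu}}
\ge\frac{\e^{-\delta}(1-u)^{2\nu}}{1+2z}\;.
\]

\medskip\noindent
{\bf Result 2.} {\it Let the spectrum obey \eqref{band}, and let $H\ge0$
for $\tau\le1/(2k_1)$. Then, for $\tau_0<\tau\le1/(4k_1)$ and whatever the
spectrum at $k<k_1$,}
\be
\left|\ln\frac{I(\tau)}{I_0(\tau)}\right|\le\Delta(\tau)\equiv
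\delta-2\nu\ln\left(1-\frac{\tau_0}\tau\right)
+\ln\left[1+2(4k_1\tau)^{2\nu}\right].
\label{exp}
\ee

\medskip
The price for ignoring the long waves is a wider band. For $n=0$, $p=2$,
$k_2/k_1=10^3$ and $k_1\tau=0.05$ one has $\Delta\approx\delta+0.14$.

\subsection{Flat spectrum means inflation}

For monotonic $a$ the integral bound \eqref{exp} can be converted into a
pointwise one. We set $n=0$. Let the interval $[\tau/2,3\tau/2]$ lie in
the range of validity of \eqref{exp}, and let $\e^\Delta-1\le\xi\le1/4$
there, so that $|I/I_0-1|\le\xi$. With $v=\sqrt\xi\le1/2$, monotonicity of
$b$ gives
\[
\frac{I(\tau)-I(\tau-v\tau)}{v\tau}\le b^2(\tau)\le
\frac{I(\tau+v\tau)-I(\tau)}{v\tau}\;.
\]
Substituting the bounds on $I$, we obtain
\begin{align*}
\frac{b^2}{H_*^2\tau^2}&\le1+v+\frac{v^2}3+\frac v3\left[1+(1+v)^3\right]
\le1+3v\;,\\
\frac{b^2}{H_*^2\tau^2}&\ge1-v+\frac{v^2}3-\frac v3\left[1+(1-v)^3\right]
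\ge1-3v\;.
\end{align*}
In other words,
\be
\left|\frac1{\left[a(\tau)H_*\tau\right]^2}-1\right|\le3\sqrt\xi\;.
\label{dS}
\ee

This is de~Sitter expansion. If \eqref{dS} holds with small $\xi$ for
$\tau_a\le\tau\le\tau_b$, the Universe expands by
$\ln(\tau_b/\tau_a)+O(\sqrt\xi)$ e-folds during the proper time
\[
\int_{\tau_a}^{\tau_b}a\,d\tau=H_*^{-1}\ln\frac{\tau_b}{\tau_a}
\left[1+O(\sqrt\xi)\right].
\]
Thus, {\it an expanding Universe with a nearly flat tensor spectrum in a
wide band did inflate, and the tensor amplitude measures its mean Hubble
rate.} No energy condition has been used. We make no claim about the
instantaneous value of $H$, which may oscillate rapidly.

\subsection{Blue tilt and the null energy condition}

At leading order in slow roll, the NEC forbids $n>0$. We can now drop the
slow roll. Let $H_e>0$ and $b''\ge0$. Then $H>0$ at all earlier times, and
Result~2 applies.

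We set $\tau_e=1/(a_eH_e)$. The function $b'(\tau+\tau_e)-b$ vanishes at
$\tau=0$ and has derivative $b''(\tau+\tau_e)\ge0$. Hence
$b/(\tau+\tau_e)$ is non-decreasing, and so is the ratio of $I(\tau)$ to
$\int_0^\tau(t+\tau_e)^2dt$. The latter integral lies between $\tau^3/3$
and $(\tau+\tau_e)^3/3$. Therefore, for $\tau_a<\tau_b$,
\[
\frac{I(\tau_b)}{I(\tau_a)}\ge\left(\frac{\tau_b}{\tau_a+\tau_e}\right)^3 .
\]
We compare this with \eqref{exp}, recalling that $I_0\propto\tau^{3-n}$,
and find for $\tau_0<\tau_a<\tau_b\le1/(4k_1)$
\be
n\le\frac{\Delta(\tau_a)+\Delta(\tau_b)+3\ln(1+\tau_e/\tau_a)}
{\ln(\tau_b/\tau_a)}\;.
\label{tilt}
\ee
The right hand side tends to zero as the band widens. A blue tilt
exceeding it requires NEC violation, whatever features the background has.

\subsection{Digression: bound from a single mode}

So far we have used a band of momenta. One mode is sufficient to bound the
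expansion rate from below. Let $H\ge0$ at all times, so that \eqref{sonin}
holds for all $\tau$, and let $R=(\varphi'^2+k^2\varphi^2)^{1/2}$. By
eq.~\eqref{y},
\[
R'=\frac{U\varphi\varphi'}{R}=b''\,g\,\frac{\varphi'}{R}\;,\qquad
\text{so that}\quad|R'|\le|b''|=|H'|\;.
\]
We integrate over $\tau$ and use \eqref{A}.

\medskip\noindent
{\bf Result 3.} {\it If $H\ge0$ at all times, then for every $k>0$}
\be
\left|\A(k)-\sqrt{H_e^2+k^2/a_e^2}\right|\le\int|\dot H|\,dt\;,
\label{var-H}
\ee
{\it where the integral runs over the entire history before $\eta_e$. If
the NEC holds as well, then}
\be
{\cal P}_T(k)\le\frac{16}{\pi M_{Pl}^2}
\left(H_{max}+\frac k{a_e}\right)^2 ,
\label{Hmax}
\ee
{\it where $H_{max}$ is the supremum of the Hubble rate.}

\medskip
The second statement follows because under the NEC the integral in
\eqref{var-H} equals $H_{max}-H_e$. De~Sitter space saturates \eqref{Hmax}
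in the superhorizon limit. So, steps and resonances compatible with the
NEC cannot lift even one superhorizon mode above the de~Sitter value for
$H_{max}$. If $H$ first grows from zero to $H_{max}$ and then decreases,
as in Genesis, the integral equals $2H_{max}-H_e$, and \eqref{Hmax} holds
with $2H_{max}$ in place of $H_{max}$.

\section{Scalar perturbations}
\label{sec:scalar}

Tensor modes have not been detected, but the scalar spectrum has been
measured. In single-field models with a linear dispersion relation the
quadratic action can be cast in the form~\cite{KP}
\[
S=\frac12\int d\tau\,d^3x\;q^2(\tau)\left[\zeta'^2-(\nabla\zeta)^2\right],
\]
where now $d\tau=-c_s\,d\eta$ and $c_s$ is the sound speed. The mode
equation is the tensor one with $a$ replaced by $q$, and
${\cal P}_\zeta=\A^2/(4\pi^2)$.

Hence, if $q$ satisfies the conditions of Section~\ref{sec:assume} and the
initial state is vacuum, Result~1 holds for $I=\int d\tau/q^2$ with
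$n=n_s-1$. The measured value $n_s\approx0.965$~\cite{Planck} corresponds
to $\nu\approx1.52$. By \eqref{aW} and \eqref{both}, the function $q$ must
be close, in the integral sense, to
\[
q_W=\alpha\,\tau^{1/2-\nu}+\beta\,\tau^{1/2+\nu}\;,\qquad\beta\ge0\;,
\]
where $\alpha$ is fixed by the amplitude. For $\nu=3/2$ this is the form
from which Refs.~\cite{KM,GKM} start. It is now a consequence of the
spectrum, with known errors. Note that only its integrated version is
established: we obtain no pointwise bound on $q''/q$. Also, $q$ depends on
the equation of state and the sound speed, so the scalar spectrum alone
does not imply inflation.

\section{Conclusion}

For perturbations of vacuum origin, the power spectrum in a band of
momenta determines the pre-hot evolution in the corresponding range of
conformal time, up to one constant and explicit errors. For tensor modes
this has the following consequences.
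\begin{itemize}
\item A nearly flat spectrum requires inflation, matter dominated
contraction, or a crossover between them, eqs.~\eqref{main} and
\eqref{both}.
\item If the Universe was expanding, only inflation remains,
eq.~\eqref{dS}. This is true even if the NEC was violated.
\item If the NEC held, the tilt obeys \eqref{tilt}, and the amplitude of
every mode obeys \eqref{Hmax}.
\end{itemize}

These statements have limits. The first two, and the bound on the tilt,
need the growth condition in \eqref{band}, which concerns unobserved short
waves. For histories with contraction we also need $J/J_0$ to be moderate.
The CMB will cover only about two decades of tensor modes, so the bounds
obtained from it alone would be coarse; we have not attempted a data
analysis. Finally, sourced or thermal gravity waves and nonlinear
dispersion relations are outside our assumptions, while in scalar-tensor
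gravity the bounds refer to the effective scale factor that enters the
tensor action. Apart from the conditions on the unobserved part of the
spectrum, these are the places where any further alternative to inflation
with flat tensor spectrum has to be sought.

\begin{thebibliography}{99}

\bibitem{Rubakov} V.~A.~Rubakov, {\it Cosmology and dark matter},
arXiv:1912.04727.

\bibitem{Wands} D.~Wands, Phys.\ Rev.\ D {\bf 60} (1999) 023507,
arXiv:gr-qc/9809062.

\bibitem{Finelli} F.~Finelli and R.~Brandenberger, Phys.\ Rev.\ D
{\bf 65} (2002) 103522.

\bibitem{KM} J.~Khoury and G.~E.~J.~Miller, arXiv:1012.0846.

\bibitem{GKM} G.~Geshnizjani, W.~H.~Kinney and A.~Moradinezhad Dizgah,
{\it General conditions for scale-invariant perturbations in an expanding
universe}, arXiv:1107.1241.

\bibitem{GK} G.~Geshnizjani and W.~H.~Kinney, {\it Theoretical
implications of detecting gravitational waves}, arXiv:1410.4968.

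\bibitem{Habib} S.~Habib, K.~Heitmann and G.~Jungman,
{\it Inverse-scattering theory and the density perturbations from
inflation}, arXiv:astro-ph/0409599.

\bibitem{MZK} J.~Mastache, F.~Zago and A.~Kosowsky, {\it Inflationary
dynamics reconstruction via inverse-scattering theory}, arXiv:1611.03957.

\bibitem{MH} J.~Mastache and A.~Hurtado, {\it Inverse-scattering
reconstruction of inflation from scalar and tensor primordial spectra},
arXiv:2606.06900.

\bibitem{AS} Y.~A.~Ageeva and M.~A.~Stepanov, {\it Cosmological
spectroscopy: from KdV invariants to universal bounds on graviton
production}, arXiv:2612.00124.

\bibitem{SF} C.~F.~Schmidt and S.~Floerchinger, {\it Inverse scattering
\& isospectrality in (analog) cosmology}, arXiv:2611.13871.

\bibitem{DM} H.~Dym and H.~P.~McKean, {\it Gaussian Processes, Function
Theory, and the Inverse Spectral Problem} (Academic Press, 1976).

\bibitem{Remling} C.~Remling, J.\ Funct.\ Anal.\ {\bf 196} (2002) 323.

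\bibitem{Eichinger} B.~Eichinger, {\it Asymptotics for Christoffel
functions associated to continuum Schr\"odinger operators},
arXiv:2204.05633.

\bibitem{Kasahara} Y.~Kasahara, Japan.\ J.\ Math.\ {\bf 1} (1975) 67.

\bibitem{MNT} A.~M\'at\'e, P.~Nevai and V.~Totik, Ann.\ Math.\
{\bf 134} (1991) 433.

\bibitem{BGV} R.~Brustein, M.~Gasperini and G.~Veneziano, Phys.\ Lett.\ B
{\bf 431} (1998) 277.

\bibitem{Titchmarsh} E.~C.~Titchmarsh, {\it Eigenfunction Expansions
Associated with Second-Order Differential Equations}, Part~I, 2nd ed.\
(Oxford, 1962), Chapter~V.

\bibitem{Marchenko} V.~A.~Marchenko, {\it Sturm--Liouville Operators and
Applications} (Birkh\"auser, 1986), Chapter~1.

\bibitem{Griffith} J.~L.~Griffith, J.\ Proc.\ Roy.\ Soc.\ New South Wales
{\bf 89} (1955) 109.

\bibitem{KP} J.~Khoury and F.~Piazza, JCAP {\bf 07} (2009) 026,
arXiv:0811.3633.

\bibitem{Planck} N.~Aghanim {\it et al.} (Planck Collaboration), Astron.\
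Astrophys.\ {\bf 641} (2020) A6, arXiv:1807.06209.

\end{thebibliography}

\end{document}
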